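\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}

\title{The surface of the Hubbard $R$-matrix\\ is a quotient by a point of order four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Martins showed, using computer algebra, that the weights of Shastry's $R$-matrix for the Hubbard model sweep out a surface birational to $E\times E_3$, where $E$ is the spectral curve of the Lax operator and $E_3$ is fourfold isogenous to $E$. We give a short proof by hand. The weights are invariant under a simultaneous translation of order four of the two spectral points. Four of the weights are the coordinates of the difference of these points, and the other four then recover the pair up to that translation group. We also derive by hand the $j$-invariants, the isogeny to the AdS/CFT curve, and the description of the surface as a complete intersection of five quadrics.
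\end{abstract}

\section{The theorem and its history}

Fix a coupling $U\in\C$ with $U\ne0,\pm4i$. The spectral curve of Shastry's Lax operator \cite{S1,S2} is $(x^2+y^2)^2=1+Uxy$. Following Martins \cite{M1}, who calls it $E_2$, we use the model
\begin{equation}\label{E}
E\subset\PP^3:\qquad x^2+y^2=zw,\qquad w^2-z^2=Uxy .
\end{equation}
The determinant of $\lambda(x^2+y^2-zw)+(Uxy+z^2-w^2)$ vanishes at the four distinct values $\lambda=\pm U/2,\pm2i$. So $E$ is a smooth curve of degree four and genus one, contained in no plane. We take $O=(1:0:1:1)$ as its origin. In the chart $z=1$ we write $\theta$ for $w$, so that
\[
\theta=x^2+y^2,\qquad \theta^2=1+Uxy .
\]

For two points $P_k=(x_k:y_k:1:\theta_k)$ of $E$, put $\Delta=x_1^2x_2^2-y_1^2y_2^2$. The weights of Shastry's $R$-matrix, in the form given in \cite[\S4]{M1}, are $c=1$ and
\begin{equation}\label{weights}
\begin{gathered}
a=\frac{y_1y_2}{\theta_1}+\frac{x_1x_2}{\theta_2},\quad
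g=\frac{x_1x_2}{\theta_1}+\frac{y_1y_2}{\theta_2},\quad
b=\frac{y_1x_2}{\theta_2}-\frac{x_1y_2}{\theta_1},\quad
\bar b=\frac{y_1x_2}{\theta_1}-\frac{x_1y_2}{\theta_2},\\[4pt]
d=\frac{x_1y_1-x_2y_2}{\Delta},\quad
h=\frac{x_1x_2\theta_1-y_1y_2\theta_2}{\Delta},\quad
q=\frac{x_1x_2\theta_2-y_1y_2\theta_1}{\Delta}.
\end{gathered}
\end{equation}
They define a rational map
\[
\phi=(a:b:\bar b:c:d:g:h:q):\ E\times E\dashrightarrow\PP^7 .
\]
Let $V$ be the closure of its image. Let $E_1$ be the smooth projective model of the AdS/CFT curve $x_++1/x_+-x_--1/x_-=iU$ of \cite{B}.

\begin{theorem}
Let $U\neq 0,\pm4i$.
\begin{enumerate}
\item[(a)] The map $T(x:y:z:w)=(y:-x:w:z)$ is a translation of $E$ of order four. Put $E_3=E/\langle T\rangle$, and write $P\mapsto[P]$ for the fourfold isogeny $E\to E_3$. There is a birational map $\psi:E\times E_3\dashrightarrow V$ such that
\[
\phi(P_1,P_2)=\psi\bigl(P_1-P_2,\,[P_2]\bigr).
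\]
\item[(b)] The curve $E_1$ is also the quotient of $E$ by a translation of order four, and
\begin{gather*}
j(E)=-\frac{(U^2+16U+16)^3(U^2-16U+16)^3}{U^2(U^2+16)^4},\\
j(E_1)=\frac{(U^4+16U^2+16)^3}{U^2(U^2+16)},\qquad
j(E_3)=\frac{(U^4+256U^2+4096)^3}{U^8(U^2+16)} .
\end{gather*}
For every real $U\ne0$, and for all but finitely many complex $U$, the curve $E$ is isomorphic to neither $E_1$ nor $E_3$.
\item[(c)] $V$ is a complete intersection. Its homogeneous ideal is generated by
\begin{gather*}
Q_1=ag+b\bar b-c^2,\qquad Q_2=(h-a)(q-g)+b\bar b-d^2,\qquad Q_3=hq-c^2-d^2,\\
Q_4=ah+gq-a^2-g^2-b^2-\bar b^2,\qquad Q_5=Ucd-h^2+q^2 .
\end{gather*}
\end{enumerate}
\end{theorem}

\paragraph{What was known.}
The main theorem of Martins \cite{M1} states that, for generic $U$, the variety $V$ is birational to the product of $E$ and a non-isomorphic, fourfold isogenous curve. The three $j$-invariants, the isogeny to $E_1$ and the description by five quadrics are also from \cite{M1}. The relations $Q_1,Q_2,Q_3$ go back to \cite{OWA}.

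The proof in \cite{M1} eliminates $x_k,y_k$ to find the quadrics, and uses the computer algebra system Singular to show that they define an irreducible surface with a fibration by curves of genus one. It then brings the generic fibre to Weierstrass form by an explicit transformation with seventeen auxiliary coefficients. Finally it detects the isogeny by evaluating the modular polynomial of level four. The sequel \cite{M2} treats a quantum deformation by the same method. I know of no other proof.

\paragraph{What is new.}
The proof of (a) in Section~\ref{sec:a} uses none of those computations. It identifies $\phi$, birationally, with a quotient map of abelian surfaces, and this gives the product and the isogeny together. It does not need the ideal of $V$, which we determine afterwards. The argument also yields some information not stated in \cite{M1}: the kernel of $E\to E_3$, the fact that $\phi$ has degree four, the identity $(c:d:q:h)=P_1-P_2$, and non-isomorphism at every nonzero real coupling. The theta-function, crossing and unitarity formulas for the Lax operator in \cite[\S3]{M1} are separate from this theorem. They are neither used nor reproved here.

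\paragraph{Standard facts.}
We work over $\C$ and use the following textbook results.
\begin{enumerate}
\item[(F1)] A rational map between abelian varieties is everywhere defined, and is a homomorphism followed by a translation \cite[Theorem 3.1, Corollary 2.2]{Mi}. In particular, an automorphism of an elliptic curve without fixed points is a translation, because nonzero endomorphisms are surjective.
\item[(F2)] If $f$ is a function of degree two on an elliptic curve, the sum of the two points of a fibre of $f$ is independent of the fibre (Abel's theorem, \cite[III.3.5]{Si}).
\item[(F3)] A double cover of $\PP^1$ branched at four points with cross-ratio $\lambda$ has $j=256(\lambda^2-\lambda+1)^3/(\lambda^2(\lambda-1)^2)$ \cite[III.1.7]{Si}.
\item[(F4)] In a polynomial ring over $\C$, an ideal of codimension $r$ with $r$ generators has no embedded primes (Macaulay's theorem, \cite[\S18.2]{Ei}).
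\end{enumerate}
Part (a) needs only (F1) and (F2).

\section{The product structure: proof of (a)}\label{sec:a}

We replace six of the weights by their sums and differences,
\[
A_\pm=a\pm g,\qquad B_\pm=b\pm\bar b,\qquad H_\pm=h\pm q,
\]
and put
\[
X_\pm=x_1x_2\pm y_1y_2,\qquad Y_\pm=y_1x_2\mp x_1y_2,\qquad
\Theta_\pm=\theta_1\pm\theta_2,\qquad N=\theta_1\theta_2 .
\]
Up to a common factor, $X_\pm$ and $Y_\pm$ are the cosines and sines of the difference and sum of two angles that appear in Shastry's construction \cite{S2}. Since $\Delta=X_+X_-$ and $\Theta_+\Theta_-=U(x_1y_1-x_2y_2)$, the formulas \eqref{weights} become
\begin{equation}\label{pm}
A_\pm=\frac{\Theta_\pm X_\pm}{N},\qquad
B_\pm=\frac{\Theta_\pm Y_\pm}{N},\qquad
H_\pm=\frac{\Theta_\pm}{X_\pm},\qquad
Ud=H_+H_- .
\end{equation}

\paragraph{Step 1: the weights are invariant under $T$.}
The map $T$ preserves \eqref{E}, and $T^2(x:y:z:w)=(-x:-y:z:w)$. The fixed points of $T^2$ in $\PP^3$ form the lines $x=y=0$ and $z=w=0$, and both lines miss $E$. So $T$ has order four and no fixed point on $E$. By (F1) it is a translation.

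In the affine chart, $T(x,y,\theta)=(y/\theta,-x/\theta,1/\theta)$. Applying $T$ to both $P_1$ and $P_2$ multiplies each of $X_\pm,Y_\pm,\Theta_\pm$ by $\pm1/N$, and replaces $N$ by $1/N$. By \eqref{pm} all weights are unchanged. The quotient of $E\times E$ by this diagonal action is the isogeny
\[
E\times E\longrightarrow E\times E_3,\qquad (P_1,P_2)\longmapsto(P_1-P_2,[P_2]).
\]
Hence $\phi$ factors as stated, through a dominant rational map $\psi:E\times E_3\dashrightarrow V$. In characteristic zero, $\psi$ is birational if it is injective on a dense open set. The next two steps prove this injectivity.

\paragraph{Step 2: the weights $(c:d:q:h)$ are the point $P_1-P_2$.}
We first check that $(1:d:q:h)$ satisfies \eqref{E}. The equation $h^2-q^2=Ud$ is part of \eqref{pm}. For the other equation put $n_k=x_ky_k$. Expanding with $\theta_k=x_k^2+y_k^2$ gives
\[
(x_1^2x_2^2+y_1^2y_2^2)\,\theta_1\theta_2=\Delta^2+n_1^2\theta_2^2+n_2^2\theta_1^2 .
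\]
Therefore
\begin{align*}
\Delta^2hq&=(x_1^2x_2^2+y_1^2y_2^2)\,\theta_1\theta_2-n_1n_2(\theta_1^2+\theta_2^2)\\
&=\Delta^2+(n_1-n_2)(n_1\theta_2^2-n_2\theta_1^2)=\Delta^2+(n_1-n_2)^2,
\end{align*}
where the last equality uses $\theta_k^2=1+Un_k$. Thus $hq=1+d^2$.

So $\delta=(c:d:q:h)$ is a rational map $E\times E\dashrightarrow E$. From \eqref{weights} we read off
\[
\delta(P,O)=\Bigl(1:\frac yx:\frac1x:\frac\theta x\Bigr)=P,\qquad
\delta(P,P)=(1:0:1:1)=O .
\]
By (F1), $\delta$ is a homomorphism. Hence
\begin{equation}\label{difference}
\delta(P_1,P_2)=\delta(P_1-P_2,O)+\delta(P_2,P_2)=P_1-P_2 .
\end{equation}

\paragraph{Step 3: the other weights then determine $[P_2]$.}
The function $e=(x+iy)/(x-iy)$ has degree four on the quartic curve $E$, since its numerator and denominator are linear forms with no common zero on $E$. Also $e\circ T=-e$. So $e^2$, which has degree eight on $E$, descends to a function $f$ of degree two on $E_3$.

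For $\varepsilon=i$ and for $\varepsilon=-i$ we have
\begin{equation}\label{factor}
X_\pm+\varepsilon Y_\pm=(x_1+\varepsilon y_1)(x_2\mp\varepsilon y_2).
\end{equation}
Together with \eqref{pm}, this gives
\[
\frac{A_++iB_+}{A_+-iB_+}=\frac{e(P_1)}{e(P_2)},\qquad
\frac{A_-+iB_-}{A_--iB_-}=e(P_1)\,e(P_2).
\]
Multiplying and dividing these two expressions, we obtain $f([P_1])$ and $f([P_2])$ as rational functions of the weights. By \eqref{difference}, for $(D,p)$ in a dense open subset of $E\times E_3$, the point $\psi(D,p)$ therefore determines
\[
D,\qquad f(p),\qquad f(p+[D]).
\]
Suppose that $(D,p)$ and $(D,p')$ give the same three values, with $p\ne p'$. Then $\{p,p'\}$ and $\{p+[D],\,p'+[D]\}$ are both fibres of $f$. By (F2) they have the same sum, so $2[D]=0$. This holds for only finitely many $D$. Hence $\psi$ is injective on a dense open set, and (a) is proved. \qed

\section{The three curves: proof of (b)}

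For distinct nonzero $\alpha,\beta$, let $C(\alpha,\beta)$ be the curve $v^2=(t^2+\alpha)(t^2+\beta)$. Its branch points have cross-ratio $\lambda=(\sqrt\alpha-\sqrt\beta)^2/(\sqrt\alpha+\sqrt\beta)^2$. With $m=\lambda+\lambda^{-1}-2$, (F3) gives
\begin{equation}\label{j}
m=\frac{16\alpha\beta}{(\alpha-\beta)^2},\qquad
j=\frac{256(m+1)^3}{m}=1728+\frac{64(m+4)(2m-1)^2}{m}.
\end{equation}
We bring each of the three curves to this form.

\paragraph{The curve $E$.}
Put $t=2(\theta+1)/y$, which is nonconstant because $E$ lies in no plane. Then $\theta+1=ty/2$ and $\theta-1=2Ux/t$. The identity $(\theta+1)^2-(\theta-1)^2=4(x^2+y^2)$ becomes
\[
t^2(t^2-16)\,y^2=16(t^2+U^2)\,x^2 .
\]
So $v=t(t^2-16)y/(4x)$ satisfies $v^2=(t^2+U^2)(t^2-16)$. The functions $t,v$ determine $x/y$, and the linear equation $ty/2-2Ux/t=2$ then determines $x$ and $y$. Hence $E$ is birational to $C(U^2,-16)$.

\paragraph{The curve $E_3$.}
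The functions $t=2(x/y-y/x)$ and $\sigma=\theta+1/\theta$ are $T$-invariant. They satisfy
\[
t^2+16=\frac{4\theta^2}{x^2y^2},\qquad
\sigma^2-4=\frac{U^2x^2y^2}{\theta^2}=\frac{4U^2}{t^2+16}.
\]
So $v=\sigma(t^2+16)/2$ satisfies $v^2=(t^2+16)(t^2+U^2+16)$. In particular $v\notin\C(t)$. Since $x/y$ has degree four on $E$, the function $t$ has degree eight on $E$ and degree two on $E_3$. Hence $\C(E_3)=\C(t,v)$, and $E_3$ is birational to $C(16,U^2+16)$.

\paragraph{The curve $E_1$.}
Its equation is $(x_+-x_-)\bigl(1-1/(x_+x_-)\bigr)=iU$. With $t=2(x_+-x_-)-iU$, this says that $t\neq\pm iU$ and $x_+x_-=(t+iU)/(t-iU)$. Put $v=2(t-iU)(x_++x_-)$. Since $(x_++x_-)^2=(x_+-x_-)^2+4x_+x_-$, the equation becomes
\[
v^2=(t^2+U^2)^2+16(t^2+U^2).
\]
The change of variables is invertible, so $E_1$ is birational to $C(U^2,U^2+16)$.

The known substitution $x_+=i\theta x/y$, $x_-=-i\theta y/x$ \cite{MM,M1} maps $E$ to $E_1$, because $x_+-x_-=i\theta^2/(xy)$ and $x_+x_-=\theta^2$. It is invariant under the automorphism $S(x:y:z:w)=(ix:-iy:z:-w)$ of $E$. As $S^2=T^2$, the argument of Step 1 shows that $S$ is a translation of order four. A general fibre has at most four points: $x_\pm$ determine $\theta$ up to sign, and each choice of $\theta$ determines $x/y$ and hence $(x,y)$ up to a common sign. Thus $E_1\cong E/\langle S\rangle$.

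\paragraph{Comparison.}
The values of $m$ for the three curves are
\[
m(E)=-\frac{256U^2}{(U^2+16)^2},\qquad
m(E_1)=\frac{U^2(U^2+16)}{16},\qquad
m(E_3)=\frac{256(U^2+16)}{U^4},
\]
and \eqref{j} gives the stated $j$-invariants.

For real $U\ne0$ we have $-4\le m(E)<0$, while $m(E_1)$ and $m(E_3)$ are positive. By \eqref{j}, $j(E)\le1728\le j(E_k)$ for $k=1,3$. The first inequality is strict unless $U^2=16$. In that case $m(E_1)=m(E_3)=32$, and the second is strict. So $j(E)\ne j(E_k)$ for all real $U\ne0$. The rational functions $j(E)-j(E_k)$ of $U$ are therefore nonzero, and have only finitely many complex zeros. \qed

\section{The five quadrics: proof of (c)}

Now regard the eight weights as independent homogeneous coordinates, and let $W\subset\PP^7$ be the scheme defined by $Q_1,\dots,Q_5$. We have
\begin{align*}
A_+H_+-A_-H_--4c^2&=2(Q_1-Q_2+Q_3),\\
A_\pm H_\pm-A_\pm^2-B_\pm^2&=Q_4\pm(Q_3-Q_1-Q_2).
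\end{align*}
So $W$ is equally defined by $Q_3=Q_5=0$, which are the equations \eqref{E} for $(c:d:q:h)$, together with
\begin{equation}\label{W}
A_+H_+-A_-H_-=4c^2,\qquad B_\pm^2=A_\pm(H_\pm-A_\pm).
\end{equation}
The quadrics $Q_3,Q_5$ vanish on $V$ by Step 2. By \eqref{factor}, $X_\pm^2+Y_\pm^2=N$, so the weights \eqref{pm} satisfy $A_\pm^2+B_\pm^2=\Theta_\pm^2/N=A_\pm H_\pm$. Since $\Theta_+^2-\Theta_-^2=4N$, they satisfy \eqref{W}. Thus $V\subset W$. By (a), $V$ is a surface, so it suffices to prove that $(Q_1,\dots,Q_5)$ is a prime ideal defining a surface.

The projection $\pi=(c:d:q:h)$ maps $W$ to $E$ away from the locus $c=d=q=h=0$. On $W$ this locus consists of the four lines $A_+^2+B_+^2=A_-^2+B_-^2=0$. At every point of $E$ we have $(H_+,H_-)\neq(0,0)$. So by \eqref{W}, every fibre of $\pi$ is finite over a line in the $(A_+,A_-)$-plane. On the other hand, every irreducible component of $W$ has dimension at least $7-5=2$. Hence every component dominates $E$ and has dimension exactly two.

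Consider the generic fibre of $\pi$, over $K=\C(E)$. Set $c=1$ and $u=A_+H_+$. By \eqref{W} this fibre is
\[
(H_+B_+)^2=u\,(H_+^2-u),\qquad (H_-B_-)^2=(u-4)(H_-^2+4-u).
\]
The four roots $0,\ H_+^2,\ 4,\ H_-^2+4$ are distinct in $K$. Indeed, $H_\pm$ are nonconstant because $E$ lies in no plane, and $H_+^2-H_-^2-4=4d^2\ne0$. So neither right-hand side, nor their product, is a square in $K(u)$, and the two equations define a field of degree four over $K(u)$. The coordinate ring of the generic fibre is free over $K[u]$, so it embeds in this field and is a domain.

Since every component of $W$ dominates $E$, it follows that $W$ is irreducible and generically reduced. By (F4), the ideal $(Q_1,\dots,Q_5)$ is prime. \qed

\section{Remarks}

\paragraph{Difference form.}
By \eqref{difference}, the ratios of $c,d,q,h$ depend only on $P_1-P_2$. The full set of weights, even up to a common factor, cannot be a function of one difference variable in any parametrization, because $\dim V=2$. The additional parameter is exactly $[P_2]\in E_3$. Under $\psi$, the elliptic fibration $\pi$ studied in \cite{M1} is the first projection of $E\times E_3$.

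\paragraph{Exceptional couplings.}
Some complex exceptions in (b) are unavoidable. At $U^2=-8$ we have $m(E)=m(E_3)=32$, so $E\cong E_3$.

\paragraph{The Weierstrass equation of $E_3$.}
Put $c_4=U^4+256U^2+4096$ and $c_6=(U^2+32)(U^4-512U^2-8192)$. The two expressions for $j$ in \eqref{j} give
\[
j(E_3)=\frac{c_4^3}{U^8(U^2+16)},\qquad j(E_3)-1728=\frac{c_6^2}{U^8(U^2+16)} .
\]
So $E_3$ is isomorphic to $y_0^2=x_0^3-c_4x_0/48-c_6/864$. This is the cubic of \cite{M1}, once the coefficient printed as $246$ in the arXiv version is read as $256$, in agreement with the $j$-invariant stated there.

\end{document}
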